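\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HFa}{\widehat{\mathit{HF}}}
\newcommand{\HFt}{\underline{\widehat{\mathit{HF}}}}
\newcommand{\CFDa}{\widehat{\mathit{CFD}}}
\newcommand{\CFAa}{\widehat{\mathit{CFA}}}
\newcommand{\CFDAa}{\widehat{\mathit{CFDA}}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\bdy}{\partial}
\newcommand{\DT}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}

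\begin{document}

\title{Detecting twist symmetries of bordered Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact oriented 3-manifold $M$ with connected boundary, we determine which products of Dehn twists along disjoint curves in $\bdy M$ preserve the bordered Floer invariant of $M$. The case of one twist and a rational homology solid torus is a theorem of Alishahi, Lidman, and Lipshitz. As applications, we characterize the manifolds with torus boundary whose invariant has infinitely many symmetries, and we find a hyperbolic manifold with geodesic boundary whose invariant is preserved by a nonabelian free group.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact, connected, oriented 3-manifold with connected boundary of positive genus. Bordered Floer homology~\cite{LOT1} assigns to each parametrization $\psi$ of $\bdy M$ a type $D$ structure $\CFDa(M,\psi)$, which determines $\HFa$ of every closed manifold obtained by capping off $M$. Call a mapping class $\phi$ of $\bdy M$ a \emph{Floer symmetry} of $M$ if $\CFDa(M,\phi\circ\psi)\simeq\CFDa(M,\psi)$, ignoring gradings. The Floer symmetries form a group $G(M)$, which contains every mapping class that extends over $M$.

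Boyer, Gordon, and Watson discovered that $G(M)$ can be larger: for the twisted $I$-bundle over the Klein bottle, it contains the Dehn twist along the rational longitude $\lambda$~\cite[Proposition 7]{BGW}. Rational homology solid tori with this property are Watson's \emph{Heegaard Floer homology solid tori} (HFSTs). Alishahi, Lidman, and Lipshitz proved that a rational homology solid torus $M$ is an HFST exactly when the filling $M(\lambda)$ contains a non-separating sphere~\cite[Theorem 1.1]{ALL}.

We extend their theorem to all $M$, in every genus, and to all multitwists. For a simple closed curve $\gamma\subset\bdy M$, let $\tau_\gamma$ be the Dehn twist along $\gamma$, let $R(\gamma)$ be the normal closure of $\gamma$ in $\pi_1(M)$, and let $M[\gamma]$ be the result of attaching a 2-handle along $\gamma$. Say that $\gamma$ is \emph{planar} in $M$ if some embedded sphere in $M[\gamma]$ has nonzero algebraic intersection with the cocore of the 2-handle. Equivalently, $M$ contains a planar surface whose boundary consists of parallel copies of $\gamma$, with nonzero signed count. If $\bdy N$ is identified with $-\bdy M$, write $M\cup_\phi N$ for the result of gluing by $\phi$.

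\begin{theorem}\label{thm:main}
Let $\gamma_1,\dots,\gamma_k$ be disjoint simple closed curves in $\bdy M$, and let $T=\tau_{\gamma_1}^{n_1}\cdots\tau_{\gamma_k}^{n_k}$ with $n_i\in\Z$. The following are equivalent:
\begin{enumerate}
\item $T$ is a Floer symmetry of $M$.
\item Some nonzero power of $T$ is a Floer symmetry of $M$.
\item For every $N$, $\dim\HFa(M\cup_{T^m}N)$ is a bounded function of $m\in\Z$.
\item For every $i$ such that $\gamma_i$ is not planar,
\[
\sum_{j\,:\,R(\gamma_j)=R(\gamma_i)}n_j=0.
\]
\end{enumerate}
If these conditions fail, there are a manifold $N$ and a constant $C$ such that $\dim\HFa(M\cup_{T^m}N)\geq|m|-C$ for all $m$.
\end{theorem}

\begin{corollary}\label{cor:one}
A Dehn twist $\tau_\gamma$ is a Floer symmetry of $M$ if and only if $\gamma$ is planar.
\end{corollary}

A rational homology solid torus has $H_2(M)=0$, so a sphere in $M(\lambda)$ is non-separating exactly when it has nonzero algebraic intersection with the core of the filling. Thus Corollary~\ref{cor:one} contains the theorem of~\cite{ALL}.

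Earlier characterizations of HFSTs were given in terms of L-space fillings~\cite{Gillespie,HRW22} and of immersed curves~\cite[Proposition 7.11]{HRW}. Both directions of the proof in~\cite{ALL} pass through the latter, which is special to torus boundary. We use no immersed curves. As in~\cite{ALL}, the link with topology is the detection of spheres by twisted Floer homology, due to Ni~\cite{Ni13} and Alishahi--Lipshitz~\cite{AL19}. In higher genus, Alishahi and Lipshitz used this link to detect homologically essential compressing disks~\cite{AL19}, and to decide whether a mapping class extends over a given compression body~\cite{AL24}.

Theorem~\ref{thm:main} is a Floer-theoretic counterpart of a theorem of McCullough~\cite{McC}: a multitwist extends over $M$ exactly when it is induced by twists along disjoint disks and annuli. Here, boundaries of disks are replaced by planar curves, and boundaries of annuli by pairs of curves with the same normal closure. The symmetries coming from such pairs have no analogue for a single torus boundary.

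For torus boundary, we determine all of $G(M)$ up to finite index, with no hypothesis on $b_1(M)$.

\begin{theorem}\label{thm:torus}
Suppose $\bdy M$ is a torus, and let $\lambda$ be the slope which vanishes in $H_1(M;\Q)$. If $\lambda$ is planar, then $G(M)$ is $\langle\tau_\lambda\rangle$ or $\langle\tau_\lambda,-I\rangle$. Otherwise, $G(M)$ is finite.
\end{theorem}

In higher genus, both kinds of symmetry occur for manifolds over which only finitely many mapping classes extend.

\begin{proposition}\label{prop:examples}
For each $g\geq2$, there is a hyperbolic 3-manifold $M$ with totally geodesic boundary of genus $g$ such that $G(M)$ contains the Dehn twist along a non-separating curve. For $g=2$, there is also such a manifold for which a subgroup of $G(M)$ surjects onto $SL_2(\Z)$.
\end{proposition}

\begin{remark}
If a mapping class has no pseudo-Anosov pieces, then one of its powers is a multitwist, so Theorem~\ref{thm:main} decides whether it has a nonzero power in $G(M)$. One would like to know whether the multitwists of Theorem~\ref{thm:main} and the classes that extend over $M$ always generate a finite-index subgroup of $G(M)$. By Theorem~\ref{thm:torus}, they do in genus one. We do not settle this in higher genus.
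\end{remark}

Section~\ref{sec:background} reviews the Floer theory we need and constructs a family of surgery triangles. Section~\ref{sec:symmetries} produces the two kinds of symmetry, and Section~\ref{sec:converse} shows that they account for all multitwists in $G(M)$. Section~\ref{sec:applications} proves Theorem~\ref{thm:torus} and Proposition~\ref{prop:examples}.

\section{Background}\label{sec:background}
Throughout, $\FF=\FF_2$, complexes are ungraded, and 3-manifolds are compact and oriented.

\subsection{Bordered Floer homology}
We use the invariants $\CFDa$ and $\CFAa$ of~\cite{LOT1}, and the bimodule $\CFDAa$ of a manifold with two boundary components joined by a framed arc~\cite{LOT2}. The pairing theorems say that gluing manifolds corresponds to the tensor product $\DT$ of their invariants \cite[Theorem 1.3]{LOT1}, \cite[Theorem 11]{LOT2}. We always compute $\CFAa$ and $\CFDAa$ from admissible diagrams, so that they are bounded and can be tensored with any type $D$ structure. We also use the connected sum formula
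\begin{equation}\label{eq:sum}
\CFDa\bigl(M\#(S^1\times S^2)\bigr)\simeq\CFDa(M)\oplus\CFDa(M).
\end{equation}

A change of parametrization acts on $\CFDa$ by tensoring with a bimodule. So whether $\phi$ is a Floer symmetry does not depend on $\psi$, and it follows that $G(M)$ is a group. By the pairing theorem, $\HFa(M\cup_\phi N)$ is unchanged when $\phi$ is composed, on the appropriate side, with a Floer symmetry of $M$ or of $N$.

Finitely generated type $D$ structures over the algebra of a surface form a triangulated homotopy category, in which the shift is the identity. Its morphism spaces $\Hom(P,Q)$ are finite-dimensional. By~\cite[Theorem 2]{LOTHom}, if $Q$ is bounded then
\begin{equation}\label{eq:hom}
\Hom(\CFDa(N),Q)\cong H_*\bigl(\CFAa(-N)\DT Q\bigr).
\end{equation}
We need two formal properties of this category. The second is a version of Miyata's splitting criterion~\cite{Miyata}.

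\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item If $P\oplus Q\simeq P'\oplus Q$, or if $P\oplus P\simeq P'\oplus P'$, then $P\simeq P'$.
\item Let $P\xrightarrow{u}Q\xrightarrow{w}Q'\to P$ be an exact triangle with $P\simeq Q\oplus Q'$. Then $\Cone(v\circ u)\simeq\Cone(v)\oplus Q'$ for every morphism $v$ with source $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
The category embeds fully faithfully in its idempotent completion. There the Krull--Schmidt theorem holds, since morphism spaces are finite-dimensional. This gives (1). For (2), applying $\Hom(Q,-)$ to the triangle gives
\[
\dim\Hom(Q,P)=\dim\Hom(Q,Q)+\dim\Hom(Q,Q')-2\rank w_*.
\]
Hence $w_*=0$, and so $w=w_*(\mathrm{id}_Q)=0$. The triangle therefore splits, identifying $u$ with the projection $Q\oplus Q'\to Q$ and $v\circ u$ with $(v,0)$.
\end{proof}

\subsection{Twisted coefficients}
Let $J$ be an oriented knot in a closed 3-manifold $Y$, and let $V$ be an $\FF[t,t^{-1}]$-module. Write $\HFt_J(Y;V)$ for Heegaard Floer homology with twisted coefficients in $V$~\cite[Section 8]{OS}, where $A\in H_2(Y)$ acts by $t^{A\cdot J}$.

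\begin{theorem}[{\cite[Theorem 1.1]{AL19}}]\label{thm:spheres}
The group $\HFt_J(Y;\FF(t))$ vanishes if and only if $Y$ contains an embedded sphere $S$ with $S\cdot J\neq0$.
\end{theorem}

The theorem is stated in~\cite{AL19} over the Novikov field, which is an extension of $\FF(t)$. When $J$ is rationally null-homologous the twisting is trivial, so $\HFt_J(Y;\FF(t))\cong\HFa(Y)\otimes\FF(t)$. In particular, $\HFa(Y)$ is never zero.

For each $d\geq1$, fix an irreducible polynomial $p_d\in\FF[t]$ of degree $d$ with $p_d(0)=1$, and let $V_d$ be the field $\FF[t]/(p_d)$. Thus $V_1=\FF$, with $t$ acting as $1$.

\begin{lemma}\label{lem:finite-fields}
\begin{enumerate}
\item $\dim_\FF\HFt_J(Y;V_d)\geq d\cdot\dim_{\FF(t)}\HFt_J(Y;\FF(t))$.
\item If $Y$ contains an embedded sphere $S$ with $0<|S\cdot J|<d$, then $\HFt_J(Y;V_d)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The differential is a matrix over $\FF[t,t^{-1}]$, and its rank over $V_d$ is at most its rank over $\FF(t)$. This proves (1). In (2), $S$ is non-separating, so $Y=Y'\#(S^1\times S^2)$ with $S$ the essential sphere in the second summand. The twisted complex of that summand has two generators, and its differential is a unit times $1+t^{|S\cdot J|}$. This is invertible in $V_d$, so the K\"unneth formula gives the result (compare~\cite[Lemma 2.1]{Ni09}).
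\end{proof}

\subsection{Surgery triangles}\label{sec:triangles}
The torus algebra $\Alg$ is generated by idempotents $\iota_0,\iota_1$ and elements $\rho_1,\rho_3\in\iota_0\Alg\iota_1$ and $\rho_2\in\iota_1\Alg\iota_0$, with $\rho_2\rho_1=\rho_3\rho_2=0$. Write $\rho_{12}=\rho_1\rho_2$ and $\rho_{23}=\rho_2\rho_3$. Consider the following type $D$ structures over $\Alg$.
\begin{itemize}
\item For $d\geq1$, $E_d$ is the vector space $V_d$, in the idempotent $\iota_1$, with $\bdy v=\rho_{23}\otimes tv$. We write $E=E_1$.
\item For $d\geq0$, $D_d$ consists of a generator $a$ in the idempotent $\iota_0$ and the vector space $\FF[t]/(t^{d+1})$ in the idempotent $\iota_1$, with
\[
\bdy a=\rho_3\otimes1+\rho_1\otimes t^d,\qquad \bdy g=\rho_{23}\otimes tg\quad\text{for }g\in\FF[t]/(t^{d+1}).
\]
\item $D_{-1}$ has one generator $n$, with $\bdy n=\rho_{12}\otimes n$.
\end{itemize}
Then $E$ and $D_d$ are the invariants of the solid tori with framings $\infty$ and $-1-d$, respectively \cite[Section 11.2 and Theorem 11.26]{LOT1}, and there is an exact triangle~\cite[Section 11.2]{LOT1}
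\begin{equation}\label{eq:triangle}
E\xrightarrow{\ f\ }D_0\longrightarrow D_{-1}\longrightarrow E.
\end{equation}

Let $\mu$ and $\lambda$ be curves meeting once on a torus boundary component of a manifold $X$. We can parametrize that torus so that $E$ corresponds to filling along $\lambda$ and $D_d$ to filling along $\mu+d\lambda$, for a suitable orientation of $\lambda$. The twisted invariant of the $\infty$-framed solid torus has one generator $r$, with $\bdy r=t\rho_{23}\otimes r$. So if $\bdy X$ is a single torus, the twisted pairing theorem~\cite[Theorem 9.44]{LOT1} gives
\begin{equation}\label{eq:twisted-pairing}
H_*\bigl(\CFAa(X)\DT E_d\bigr)\cong\HFt_J(X(\lambda);V_d),
\end{equation}
where $J$ is the core of the filling.

The next lemma is a bordered form of the $1/d$-surgery triangle of Ozsv\'ath--Szab\'o~\cite[Section 9]{OS} and Hedden--Mark~\cite{HM}, with their polynomial $t^d-1$ replaced by an irreducible one.

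\begin{lemma}\label{lem:triangle}
For each $d\geq1$ there is an exact triangle $E_d\to D_d\to D_0\to E_d$.
\end{lemma}
\begin{proof}
Write $p=p_d$, let $c_j(g)$ be the coefficient of $t^j$ in $g$, and let $b$ be the generator of $D_0$ in the idempotent $\iota_1$. Represent elements of $V_d$ by polynomials $q$ of degree less than $d$, so that $t$ acts by $q\mapsto tq+c_{d-1}(q)p$. Note that $p$ is invertible in $\FF[t]/(t^{d+1})$. Define $\Alg$-linear maps $i\colon E_d\to D_d$ and $\pi\colon D_d\to D_0$ by
\[
i(q)=q/p+c_{d-1}(q)\,\rho_2\otimes a,\qquad
\pi(a)=a,\qquad
\pi(g)=c_d(pg)\,b+c_{d-1}(pg)\,\rho_2\otimes a.
\]
Using $\rho_2\rho_1=\rho_3\rho_2=0$ and $c_0(p)=c_d(p)=1$, we compute
\begin{align*}
\bdy i(q)&=\rho_{23}\otimes\bigl(tq/p+c_{d-1}(q)\bigr)=i(\bdy q),\\
\bdy\pi(g)&=c_{d-1}(pg)\,\rho_{23}\otimes b=\pi(\bdy g),\\
\bdy\pi(a)&=(\rho_1+\rho_3)\otimes b=\pi(\bdy a).
\end{align*}
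Also $\pi(i(q))=c_d(q)\,b+2c_{d-1}(q)\,\rho_2\otimes a=0$. Modulo the ideal generated by the $\rho_j$, the sequence $0\to E_d\to D_d\to D_0\to0$ is exact. That ideal is nilpotent and the three $\Alg$-modules are projective, so the sequence is split exact as a sequence of $\Alg$-modules. It therefore gives an exact triangle.
\end{proof}

In particular, $E_d$ is homotopy equivalent to a bounded type $D$ structure, so tensoring with it respects homotopy equivalences.

\begin{lemma}\label{lem:growth}
Suppose $\bdy X$ is a torus, $\mu$ and $\lambda$ are curves on it meeting once, and $J$ is the core of $X(\lambda)$. Then for all $k,l\in\Z$,
\[
\dim\HFa(X(\mu+k\lambda))+\dim\HFa(X(\mu+l\lambda))\geq|k-l|\cdot\dim_{\FF(t)}\HFt_J(X(\lambda);\FF(t)).
\]
\end{lemma}
\begin{proof}
We may assume $d=|k-l|>0$. Parametrize $\bdy X$ so that $E$ corresponds to $\lambda$, and $D_0$ and $D_d$ correspond to the other two slopes in some order. Tensor the triangle of Lemma~\ref{lem:triangle} with $\CFAa(X)$, and apply Formula~\eqref{eq:twisted-pairing} and Lemma~\ref{lem:finite-fields}(1).
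\end{proof}

\subsection{Twists as surgeries}\label{sec:surgeries}
Given $\gamma\subset\bdy M$, let $K_\gamma$ be the copy of $\gamma$ on the middle level of a collar of $\bdy M$. Let $\mu$ be its meridian and $\lambda$ the longitude given by the level surface, and parametrize $\bdy\nu(K_\gamma)$ as in Section~\ref{sec:triangles}. Filling the exterior of $K_\gamma$ along $\mu+d\lambda$ gives the bordered manifold $(M,\tau_\gamma^{\pm d}\circ\psi)$, with a sign that depends only on orientation conventions. Our results are unaffected by inverting all Dehn twists, so we take the sign to be $+$.

Let $M_\gamma$ be the result of filling along $\lambda$, and let $J$ be the core of this filling. The level surface meets $\bdy\nu(K_\gamma)$ in two copies of $\lambda$. These bound meridian disks which cut the new solid torus into two 2-handles, one attached to each side of the level surface. This shows:

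\begin{observation}\label{obs:zero}
The compressed level surface cuts off a copy of $M[\gamma]$ from $M_\gamma$, and $J$ meets this copy in the cocore of its 2-handle. If $\bdy N=-\bdy M$, then $M_\gamma\cup N=M[\gamma]\cup N[\gamma]$, and $J$ is the union of the two cocores.
\end{observation}

\section{Planar curves and pairs of curves}\label{sec:symmetries}
This section constructs the symmetries in Theorem~\ref{thm:main}. The first construction follows the idea of~\cite[Section 3]{ALL}, that a sphere kills the twisted term of a surgery triangle. We apply it to type $D$ structures rather than to dimensions.

\begin{proposition}\label{prop:planar}
If $\gamma$ is planar in $M$, then $\tau_\gamma\in G(M)$.
\end{proposition}
\begin{proof}
Choose a sphere in $M[\gamma]$ whose intersection number with the cocore is $n\neq0$, and let $d>|n|$. Let $X=M\setminus\nu(K_\gamma)$, and set
\[
Q=\CFDAa(X)\DT E_d,\qquad P_j=\CFDAa(X)\DT D_j\simeq\CFDa(M,\tau_\gamma^j\circ\psi).
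\]
Lemma~\ref{lem:triangle} gives an exact triangle $Q\to P_d\to P_0\to Q$.

Let $N$ be any bordered manifold with the same parametrized boundary as $M$. By Formulas~\eqref{eq:hom} and~\eqref{eq:twisted-pairing},
\[
\Hom(\CFDa(N),Q)\cong H_*\bigl(\CFAa(-N\cup X)\DT E_d\bigr)\cong\HFt_J(-N\cup M_\gamma;V_d).
\]
This vanishes by Observation~\ref{obs:zero} and Lemma~\ref{lem:finite-fields}(2). In particular, $\Hom(P_d,Q)=\Hom(P_0,Q)=0$. The triangle now gives $\Hom(Q,Q)=0$, so $Q\simeq0$ and $P_d\simeq P_0$.

Thus $\tau_\gamma^d\in G(M)$ for every $d>|n|$. Taking two consecutive values of $d$ shows that $\tau_\gamma\in G(M)$.
\end{proof}

The second construction uses no twisted coefficients. We compute one mapping cone in two ways.

\begin{proposition}\label{prop:pair}
If $\gamma_1$ and $\gamma_2$ are disjoint and $R(\gamma_1)=R(\gamma_2)$, then $\tau_{\gamma_1}\tau_{\gamma_2}^{-1}\in G(M)$.
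\end{proposition}
\begin{proof}
Write $K_i=K_{\gamma_i}$. Let $X$ be the complement in $M$ of a neighborhood of $K_1$, $K_2$, and an arc joining them. Surgeries on $K_1\cup K_2$ are obtained by gluing a boundary connected sum of two solid tori to the genus two surface $\bdy X\setminus\bdy M$.

Parametrize this surface by the connected sum of the parametrizations from Section~\ref{sec:surgeries}. Its algebra contains $\Alg\otimes\Alg$. If two solid tori have invariants $D$ and $D'$, then their boundary sum has invariant $D\otimes D'$. Indeed, its Heegaard diagram is the boundary sum of their diagrams at the basepoints, and no holomorphic curve crosses the basepoint region. Define
\[
\Phi(D,D')=\CFDAa(X)\DT(D\otimes D').
\]
This is a bifunctor on homotopy categories, exact in each variable. Its values on invariants of solid tori are the invariants of the corresponding surgeries. In particular,
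\begin{equation}\label{eq:two-twists}
\Phi(D_{-1},D_0)\simeq\CFDa(M,\tau_{\gamma_1}^{-1}\circ\psi),\qquad
\Phi(D_0,D_{-1})\simeq\CFDa(M,\tau_{\gamma_2}^{-1}\circ\psi).
\end{equation}
Let $Q_i=\CFDa(M_{\gamma_i})$.

Since $\gamma_2\in R(\gamma_1)$, the curve $\gamma_2$ is null-homotopic in $M[\gamma_1]$. By Dehn's lemma it bounds a properly embedded disk there. By Observation~\ref{obs:zero}, $K_2$ is therefore an unknot in $M_{\gamma_1}$. Its disk lies on one side of the level surface, so the surface framing of $K_2$ is the zero framing. Using Formula~\eqref{eq:sum}, we get
\begin{equation}\label{eq:unknot}
\Phi(E,E)\simeq Q_1\oplus Q_1,\qquad \Phi(E,D_0)\simeq\Phi(E,D_{-1})\simeq Q_1.
\end{equation}

Let $f\colon E\to D_0$ be the map in~\eqref{eq:triangle}, and factor $\Phi(f,f)$ as
\[
\Phi(E,E)\xrightarrow{\ u=\Phi(\mathrm{id},f)\ }\Phi(E,D_0)\xrightarrow{\ v=\Phi(f,\mathrm{id})\ }\Phi(D_0,D_0).
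\]
The cone of $u$ is $\Phi(E,D_{-1})$ and the cone of $v$ is $\Phi(D_{-1},D_0)$. By~\eqref{eq:unknot}, Lemma~\ref{lem:formal}(2) applies, and gives
\[
\Cone\Phi(f,f)\simeq\Phi(D_{-1},D_0)\oplus Q_1.
\]
Since also $\gamma_1\in R(\gamma_2)$, we can exchange the roles of the two curves and factor through $\Phi(D_0,E)$ instead. This gives
\[
\Phi(E,E)\simeq Q_2\oplus Q_2,\qquad \Cone\Phi(f,f)\simeq\Phi(D_0,D_{-1})\oplus Q_2.
\]
By Lemma~\ref{lem:formal}(1), we conclude first that $Q_1\simeq Q_2$, and then that $\Phi(D_{-1},D_0)\simeq\Phi(D_0,D_{-1})$. The result follows from~\eqref{eq:two-twists}.
\end{proof}

\section{There are no other multitwist symmetries}\label{sec:converse}
For the converse, we build a manifold $N$ which is insensitive to all of the twists but one. It is the mirror of $M$ with some HFSTs inserted. Testing against the mirror is an idea from~\cite{AL19}, and filling with HFSTs in place of solid tori was used by Boyer and Clay~\cite{BC}.

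\begin{lemma}\label{lem:test}
Let $\gamma_1,\dots,\gamma_l\subset\bdy M$ be disjoint. Suppose that $\gamma_1$ is not planar in $M$ and that $\gamma_j\notin R(\gamma_1)$ for $j\geq2$. Then there is a manifold $N$ with $\bdy N=-\bdy M$ such that:
\begin{enumerate}
\item the curves $\gamma_2,\dots,\gamma_l$ are planar in $N$;
\item every embedded sphere in $Y=M[\gamma_1]\cup N[\gamma_1]$ has intersection number zero with the union $J$ of the two cocores.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be the twisted $I$-bundle over the Klein bottle. It is an irreducible rational homology solid torus with incompressible boundary. It is also a circle bundle over the M\"obius band. The preimage of an essential arc is an annulus whose boundary is two coherently oriented fibers, so the fiber is the rational longitude.

For $j\geq2$, let $K_j\subset-M$ be a pushed-in copy of $\gamma_j$, with surface longitude $\lambda_j$. Form $N$ from $-M$ by replacing each $\nu(K_j)$ with a copy of $H$, glued so that its rational longitude is $\lambda_j$. The annulus in this copy of $H$ extends across the collar to an annulus in $N$ bounded by two coherently oriented copies of $\gamma_j$. This proves (1).

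For (2), let $W=M[\gamma_1]$, let $c$ be the cocore, and let $Z$ be the complement of $\bigcup_{j\geq2}\nu(K_j)$ in the double of $W$. Then $J\subset Z$, and $Y$ is obtained from $Z$ by attaching the copies of $H$. Folding the double onto $W$ gives a map $r\colon Z\to W$, transverse to $c$, with $r^{-1}(c)=J$. We draw two conclusions.

First, every sphere $S\subset Z$ has $S\cdot J=0$. Indeed, $S\cdot J=\pm r_*[S]\cdot c$. By the sphere theorem, $\pi_2(W)$ is generated as a $\pi_1(W)$-module by embedded spheres~\cite[Section 3.2]{Hatcher}. Each of these has intersection number zero with $c$, because $\gamma_1$ is not planar.

Second, no $\lambda_j$ is null-homotopic in $Z$, since $r(\lambda_j)$ is homotopic to $\gamma_j$, which is nontrivial in $\pi_1(W)=\pi_1(M)/R(\gamma_1)$.

Now take a prime decomposition $Z=Z_1\#\cdots\#Z_s$. Then $Y=Y_1\#\cdots\#Y_s$, where $Y_i$ is $Z_i$ with a copy of $H$ attached to each boundary torus. There are three cases.

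\emph{Case 1.} $Z_i=S^1\times S^2$. Then $Y_i=Z_i$, and $H_2(Y_i)$ is generated by a sphere lying in $Z$.

\emph{Case 2.} $Z_i$ is irreducible, with incompressible (possibly empty) boundary. Then $Y_i$ is irreducible, so $\pi_2(Y_i)=0$.

\emph{Case 3.} $Z_i$ is irreducible, with compressible boundary. Then $Z_i$ is a solid torus. Its meridian is null-homotopic in $Z$, so it is not $\lambda_j$. Hence $Y_i$ is a non-longitudinal filling of $H$, and $H_2(Y_i)=0$.

Let $S$ be a sphere in $Y$. The component of $[S]$ in each summand of $H_2(Y)=\bigoplus_iH_2(Y_i)$ is a spherical class, being the image of $[S]$ under the map that collapses the other summands. It thus vanishes in Cases 2 and 3. So $[S]$ is a linear combination of spheres in $Z$, and $S\cdot J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). If (2) holds, then $\dim\HFa(M\cup_{T^m}N)$ is periodic in $m$, which gives (3).

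Sort the curves $\gamma_i$ into classes according to their normal closures. Choose a representative of each class, taking a non-planar one whenever possible. The twists $\tau_{\gamma_i}$ commute. So by Proposition~\ref{prop:pair}, we can move all of the twisting in each class onto its representative, at the cost of multiplying $T$ by a Floer symmetry. By Proposition~\ref{prop:planar}, we can then discard the planar representatives. After renumbering, we obtain
\[
T=UT',\qquad T'=\tau_{\gamma_1}^{e_1}\cdots\tau_{\gamma_l}^{e_l},
\]
where $U\in G(M)$ commutes with $T'$, the exponents $e_j$ are nonzero, and $\gamma_1,\dots,\gamma_l$ are non-planar curves with distinct normal closures. Condition (4) says exactly that $l=0$. Hence (4) implies (1).

Suppose that (4) fails, so $l\geq1$. Number the curves so that $R(\gamma_1)$ is minimal under inclusion among $R(\gamma_1),\dots,R(\gamma_l)$. Then $\gamma_j\notin R(\gamma_1)$ for $j\geq2$. Let $N$ and $Y$ be as in Lemma~\ref{lem:test}. Since $U\in G(M)$, and since $\tau_{\gamma_2},\dots,\tau_{\gamma_l}\in G(N)$ by Proposition~\ref{prop:planar}, we have
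\[
\HFa(M\cup_{T^m}N)\cong\HFa\bigl(M\cup_{\tau_{\gamma_1}^{me_1}}N\bigr).
\]
The manifold on the right is the $(\mu\pm me_1\lambda)$-filling of the exterior of $K_{\gamma_1}$ in $M\cup N$. The $\lambda$-filling is $Y$, by Observation~\ref{obs:zero}. Lemma~\ref{lem:test}(2) and Theorem~\ref{thm:spheres} give $\HFt_J(Y;\FF(t))\neq0$. So by Lemma~\ref{lem:growth},
\[
\dim\HFa(M\cup_{T^m}N)\geq|me_1|-\dim\HFa(M\cup N).
\]
This proves the last statement of the theorem, and shows that (3) implies (4).
\end{proof}

\begin{remark}\label{rem:invariant}
Since $\tau_{\phi(\gamma)}=\phi\tau_\gamma\phi^{-1}$, Corollary~\ref{cor:one} shows that Floer symmetries take planar curves to planar curves. This has a purely topological consequence: if $\alpha$ and $\beta$ are planar in $M$, then so is $\tau_\alpha(\beta)$.
\end{remark}

\section{Torus boundary and hyperbolic examples}\label{sec:applications}
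\begin{proof}[Proof of Theorem~\ref{thm:torus}]
A planar curve vanishes in $H_1(M;\Q)$, so $\lambda$ is the only slope that can be planar. Suppose it is planar. Then $\tau_\lambda\in G(M)$, and $G(M)$ preserves the slope $\lambda$ by Remark~\ref{rem:invariant}. The stabilizer of this slope in $SL_2(\Z)$ is $\langle\tau_\lambda,-I\rangle$, which proves the first statement.

Now suppose that no slope is planar. The group $SL_2(\Z)$ is virtually torsion-free, so it suffices to show that $G(M)$ has no element of infinite order. The square of a parabolic element is a nonzero power of a Dehn twist, so Theorem~\ref{thm:main} excludes parabolic elements.

Suppose $\phi\in G(M)$ is hyperbolic. After squaring, we may assume that it has positive eigenvalues. Its eigenlines cut $H_1(\bdy M;\mathbb{R})$ into four open cones. Take the convex hull of the lattice points in one of them, and let $v_i$, $i\in\Z$, be the lattice points on its boundary, in order. We use the classical properties of this polygon (see~\cite[Section 2]{Hirzebruch}). Consecutive $v_i$ form a basis of the lattice. They satisfy
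\[
v_{i-1}+v_{i+1}=d_iv_i
\]
for integers $d_i\geq2$, with $d_i\geq3$ at the corners. Finally, after reversing the order if necessary, $\phi(v_i)=v_{i+s}$ for some $s>0$, and any $s$ consecutive indices include a corner.

Let $h_i=\dim\HFa(M(v_i))$. Then $h_i>0$, and $h_{i+s}=h_i$ because $\phi\in G(M)$. At most one $v_i$ has slope $\lambda$, so we can choose a set $I$ of $s$ consecutive indices avoiding it. For $i\in I$, the core of $M(v_i)$ is rationally null-homologous, so twisting by it does not change the dimension of Floer homology. Lemma~\ref{lem:growth}, applied to the basis $(v_{i-1},v_i)$, therefore gives $h_{i-1}+h_{i+1}\geq d_ih_i$. Summing over $I$ and using periodicity,
\[
2\sum_{i\in I}h_i\geq\sum_{i\in I}d_ih_i>2\sum_{i\in I}h_i,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
We use a theorem of Myers~\cite[Theorem 1.1]{Myers}. In a 3-manifold with no spherical boundary components, every properly embedded arc is homotopic rel endpoints to one whose exterior is irreducible, boundary-irreducible, atoroidal, and anannular. If the boundary of that exterior is connected and of genus at least two, then by Thurston's hyperbolization theorem the exterior is hyperbolic with totally geodesic boundary. In particular, its mapping class group is finite.

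For the first statement, let $W$ be the connected sum of $S^1\times S^2$ with a handlebody of genus $g-1$. Choose an arc in $W$, as in Myers's theorem, which has intersection number one with the non-separating sphere. Let $M$ be its exterior and $\gamma$ its meridian. Then $\gamma$ is non-separating in $\bdy M$, and $M[\gamma]=W$ with the arc as cocore. So $\gamma$ is planar, and $\tau_\gamma\in G(M)$.

For the second statement, choose such an arc in $T^2\times[0,1]$ joining the two boundary components, and let $M$ be its exterior. The meridian $\sigma$ of the arc cuts $\bdy M$ into one-holed tori $F_0$ and $F_1$. Given a slope $s$ on $T^2$, let $s_i\subset F_i$ be the corresponding curves.

The class of $\sigma$ is the commutator of $s_i$ with a dual curve in $F_i$, so $R(s_i)$ contains $R(\sigma)$. Moreover, $\pi_1(M)/R(\sigma)=\pi_1(T^2\times[0,1])=\Z^2$. Thus $R(s_0)$ and $R(s_1)$ both equal the preimage of $\langle s\rangle\subset\Z^2$. By Proposition~\ref{prop:pair}, $\tau_{s_0}\tau_{s_1}^{-1}\in G(M)$ for every $s$. The group generated by these elements preserves $F_0$ and acts on $H_1(F_0)$ through all of $SL_2(\Z)$.
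\end{proof}

\begin{thebibliography}{99}

\bibitem{ALL} A.~Alishahi, T.~Lidman, and R.~Lipshitz, \emph{Detecting Heegaard Floer homology solid tori}, arXiv:2505.01217.

\bibitem{AL19} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology and incompressible surfaces}, Ann. Inst. Fourier \textbf{69} (2019), arXiv:1708.05121.

\bibitem{AL24} A.~Alishahi and R.~Lipshitz, \emph{Bordered Floer homology, handlebody detection, and compressing diffeomorphisms}, arXiv:2408.06619.

\bibitem{BC} S.~Boyer and A.~Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017).

\bibitem{BGW} S.~Boyer, C.~McA. Gordon, and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

\bibitem{Gillespie} T.~Gillespie, \emph{L-space fillings and generalized solid tori}, preprint, 2016.

\bibitem{HRW} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

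\bibitem{HRW22} J.~Hanselman, J.~Rasmussen, and L.~Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem{Hatcher} A.~Hatcher, \emph{Notes on basic 3-manifold topology}.

\bibitem{HM} M.~Hedden and T.~E. Mark, \emph{Floer homology and fractional Dehn twists}, Adv. Math. \textbf{324} (2018).

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Hilbert modular surfaces}, Enseign. Math. \textbf{19} (1973).

\bibitem{LOT1} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018).

\bibitem{LOT2} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bimodules in bordered Heegaard Floer homology}, Geom. Topol. \textbf{19} (2015).

\bibitem{LOTHom} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Heegaard Floer homology as morphism spaces}, Quantum Topol. \textbf{2} (2011).

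\bibitem{McC} D.~McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem{Miyata} T.~Miyata, \emph{Note on direct summands of modules}, J. Math. Kyoto Univ. \textbf{7} (1967).

\bibitem{Myers} R.~Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993).

\bibitem{Ni09} Y.~Ni, \emph{Heegaard Floer homology and fibred 3-manifolds}, Amer. J. Math. \textbf{131} (2009).

\bibitem{Ni13} Y.~Ni, \emph{Non-separating spheres and twisted Heegaard Floer homology}, Algebr. Geom. Topol. \textbf{13} (2013).

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. \textbf{159} (2004).

\end{thebibliography}

\end{document}
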